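\documentclass[1p,12pt,number,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Cl}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\begin{frontmatter}
\title{Initial Value Problems at Degenerate Impasse Points of Scalar Quasi-Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seiler and Sei\ss\ determined the existence, number and regularity of the solutions of $g(x)u''=f(x,u,u')$ with initial data at a simple zero of $g$. We determine all $\Cl^2$ solutions at a zero of any finite order, provided that the equation has no algebraic singularity there. For double zeros, this proviso is unnecessary and the equation may have any order. We also determine all classical solutions of an arbitrary scalar quasi-linear equation at every impasse point with non-nilpotent linearisation. Finally, we show that our uniqueness criterion has no semialgebraic extension to all algebraic singularities.
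\end{abstract}

\begin{keyword}
singular initial value problems \sep impasse points \sep non-uniqueness \sep algebraic unsolvability
\MSC[2020] 34A09 \sep 34A12 \sep 34E05
\end{keyword}
\end{frontmatter}

\section{Introduction}

The subject of this article is the scalar quasi-linear equation
\begin{equation}\label{eq:ql}
 g(x,u,\dots,u^{(q-1)})\,u^{(q)}=f(x,u,\dots,u^{(q-1)})
\end{equation}
with smooth real coefficients. Initial data are prescribed at a \emph{proper impasse point}, a common zero $\rho$ of $f$ and $g$. We ask whether solutions exist, how many there are and how regular they are.

Seiler and Sei\ss\ \cite{SS}, extending work of Liang \cite{Liang}, studied these questions for
\begin{equation}\label{eq:ss}
 g(x)u''=f(x,u,u')
\end{equation}
at a simple zero of $g$. Their answer is governed by the quotient $f_{u'}(\rho)/g'$. They single out double zeros, which occur in Ginzburg--Landau equations, as a difficulty, because the associated vector field may then have a triple eigenvalue zero. They also leave the one-sided solutions for $f_{u'}(\rho)=0$ unclassified. Further second-order classes are the subject of their sequel \cite{SS2}. Remizov \cite{Rem,Rem2} treats leading coefficients $g(x,u)$ at generic points, where two eigenvalues are non-zero, and gives examples of oscillating solutions at multiple zeros. We claim no novelty for simple zeros in order two, apart from the one-sided solutions just mentioned.

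A different line of research starts from a formal solution. Kuznetsov \cite{Kuz} and Malgrange \cite{Mal} realise formal power series solutions by smooth ones. Bonckaert \cite{Bon} and Le Gal and Sanz S\'anchez \cite{LS} study trajectories near formal invariant curves. These works allow arbitrary finite degeneracy, but they concern solutions having high contact with a given curve. To decide uniqueness, one must control all solutions of class $\Cl^q$.

Our results fall into three parts. The first concerns \eqref{eq:ql} for any $q$ and any $g$ at the points where the associated vector field has a non-zero eigenvalue (Theorems~\ref{thm:simple} and~\ref{thm:fast}). Here $g$ may vanish to any order along the solutions, even to infinite order.

The second part removes the simplicity assumption from the results of \cite{SS}. We find all $\Cl^2$ solutions of \eqref{eq:ss} at a zero of any finite order $m$ (Theorems~\ref{thm:ind} and~\ref{thm:osc}, Corollary~\ref{cor:all}). We retain only the standing assumption of \cite{SS} that the equation has no algebraic singularity, and only for $m\geq3$. All borderline cases are included. Uniqueness is then no longer decided by the linearised equation: it depends on whether $f_{u'u'}(\rho)$ vanishes.

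One would like to drop the remaining assumption, too. The third part shows that no criterion of the same kind can achieve this. Our uniqueness criterion for \eqref{eq:ss} is semialgebraic in the Taylor coefficients, whereas Theorem~\ref{thm:unsolv} exhibits a polynomial family in which uniqueness is not a semialgebraic condition.

Section~\ref{sec:imp} fixes the terminology and Section~\ref{sec:sys} collects tools for singular first-order systems. Sections~\ref{sec:elem}, \ref{sec:mult} and~\ref{sec:alg} contain the three parts in turn.

\section{Impasse Points and Their Solutions}\label{sec:imp}

We use the geometric setting of \cite{SS}. The jet bundle of order $q-1$ has coordinates $(x,u_0,\dots,u_{q-1})$. We write $p=u_{q-1}$ and $ju=(x,u,\dots,u^{(q-1)})$. The projected Vessiot distribution of \eqref{eq:ql} is generated by
\[
 Y=gC+f\partial_p,\qquad C=\partial_x+u_1\partial_{u_0}+\dots+u_{q-1}\partial_{u_{q-2}}.
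\]
Throughout, $\rho$ is a proper impasse point over $x=0$.

\begin{definition}
A \emph{solution on the side} $\sigma=\pm1$ is the germ of a function $u$ of class $\Cl^{q-1}$ on $0\leq\sigma x<\epsilon$ with $ju(0)=\rho$, which for $x\neq0$ is of class $\Cl^q$ and satisfies \eqref{eq:ql}. It is \emph{strong} with \emph{slope} $s$, if $u^{(q)}(x)\to s\in\RR$ as $x\to0$. The set of these strong solutions is denoted by $\Sol_\sigma(s)$. A strong solution is \emph{tame}, if $u^{(q)}-s=O(|x|^\epsilon)$ for some $\epsilon>0$, and \emph{slow} otherwise.
\end{definition}

The two-sided $\Cl^q$ solutions of slope $s$ are exactly the pairs in $\Sol_-(s)\times\Sol_+(s)$, so the parameters on the two sides can be chosen independently. A \emph{$d$-parameter family} is a set of germs parametrised bijectively by a non-empty $d$-dimensional manifold, which is a point for $d=0$. The parameters will be asymptotic coefficients or initial values at some small $x_0\neq0$. A function is \emph{flat}, if it is $O(|x|^K)$ for all $K$.

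The Jacobian of $Y$ at $\rho$ is $C\otimes dg+\partial_p\otimes df$. It takes values in the plane spanned by $C$ and $\partial_p$, where it acts by
\[
 M=\begin{pmatrix}Cg&g_p\\ Cf&f_p\end{pmatrix}(\rho).
\]
We call $\rho$ \emph{elementary}, if $M$ is not nilpotent. If a strong solution of slope $s$ exists, then dividing \eqref{eq:ql} by $x$ and letting $x\to0$ shows that $(1,s)^T$ is an eigenvector of $M$. With $\kappa=g_p(\rho)$, its eigenvalue and the remaining one are
\[
 \delta=Cg(\rho)+s\kappa,\qquad \gamma=f_p(\rho)-s\kappa .
\]

Let $T_s$ be the polynomial of degree at most $q$ with $jT_s(0)=\rho$ and $T_s^{(q)}=s$. To \emph{normalise} means to take $u-T_s$ as the new unknown. This preserves the form of \eqref{eq:ql} and yields
\[
 \rho=0,\quad s=0,\quad g_x(0)=\delta,\quad g_p(0)=\kappa,\quad f_x(0)=0,\quad f_p(0)=\gamma .
\]
The substitution $u(x)\mapsto(-1)^qu(-x)$ exchanges the two sides. We therefore give the proofs for $x>0$.

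\section{Singular First-Order Systems}\label{sec:sys}

The results in this section are versions of the classical Lyapunov--Perron method and of the theory of Briot--Bouquet systems (cf.\ \cite[Chapt.~X]{Har}). We prove them in the form required later. Consider for $z=(z_1,\dots,z_r)$ the block system
\begin{equation}\label{eq:sys}
 x^{k_i}z_i'=\Lambda_iz_i+N_i(x,z),\qquad k_i\geq1,\quad 0<x\leq x_0 .
\end{equation}
We assume that $N$ and $N_z$ are continuous up to $x=0$, that $N(0,0)=0$ and that $N_z(0,0)$ is strictly upper block triangular. A solution is \emph{small}, if it tends to $0$ with $x$.

We rescale the blocks, compose $N$ with the radial retraction onto a small ball and decrease $x_0$. Then $N$ is globally Lipschitz in $z$, with a constant as small as we wish. This modification does not change the germs of small solutions and is always understood. We identify solutions of the modified system with their values at $x_0$.

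\begin{lemma}\label{lem:LP}
Let $\omega\geq0$. Put $\omega_i=\omega$ if $k_i=1$ and $\omega_i=0$ otherwise, and assume that no eigenvalue of $\Lambda_i$ has real part $\omega_i$. Let $\Pi$ be the spectral projection belonging, in each block, to the eigenvalues with real part greater than $\omega_i$. If a $\Cl^1$ function $\zeta$ satisfies \eqref{eq:sys} up to an error $O(x^\omega)$, then for every $\xi\in\operatorname{im}\Pi$ there is exactly one solution $z$ with $z-\zeta=O(x^\omega)$ and $\Pi z(x_0)=\xi$.
\end{lemma}

\begin{proof}
The function $y=x^{-\omega}(z-\zeta)$ must be a bounded solution of
\[
 x^{k_i}y_i'=(\Lambda_i-\omega_i)y_i+\tilde N_i(x,y),
\]
where $\tilde N(x,0)$ is bounded and $\tilde N$ has a small Lipschitz constant. The variable $t_i=\int_{x_0}^x\tau^{-k_i}d\tau$ ranges over $(-\infty,0]$ and $\Lambda_i-\omega_i$ is hyperbolic. If $\tilde N_i$ is replaced by a given bounded continuous function, then the $i$th equation thus has exactly one bounded solution with prescribed unstable component at $x_0$. Its supremum is at most a constant times the size of these data, and the constant is independent of $x_0$. The contraction principle now applies.
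\end{proof}

\begin{corollary}\label{cor:LP}
\begin{enumerate}
\item Let $\omega>0$ be as in Lemma~\ref{lem:LP} and consider two systems \eqref{eq:sys} with the same $k_i$ and $\Lambda_i$. Assume that along the small solutions of either system the right hand sides differ by $O(x^\omega)$, uniformly for bounded initial values. Then there is a homeomorphism $z\mapsto\tilde z$ between their sets of small solutions with $z-\tilde z=O(x^\omega)$.
\item Assume that all $k_i>1$, all $\Lambda_i$ are hyperbolic and $N(x,0)$ is flat. Then the small solutions are flat. They form a family with one parameter for each eigenvalue with positive real part.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The conditions $z-\tilde z=O(x^\omega)$ and $\Pi z(x_0)=\Pi\tilde z(x_0)$ are symmetric, and by the lemma they give each small solution exactly one partner. The bound on $z-\tilde z$ is locally uniform. Hence the partners of a convergent sequence have bounded initial values, and each of their accumulation points is the partner of the limit.

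(ii) Take $\zeta=0$. Since $\Pi$ does not depend on $\omega$, the solutions obtained for $\omega>0$ exhaust those obtained for $\omega=0$.
\end{proof}

\begin{remark}\label{rem:diff}
In our applications, $N$ is smooth in $(\sqrt x,z)$ near the origin. Every derivative of a small solution is then bounded by a power of $1/x$. Consequently, an asymptotic expansion of such a solution in powers and logarithms may be differentiated termwise. Indeed, for a remainder $R$ one applies $|R'(x)|\leq2\ell^{-1}\max|R|+\ell\max|R''|$ on $[x,x+\ell]$, with $\ell$ a high power of $x$, and iterates. In particular, flat components have flat derivatives.
\end{remark}

\begin{proposition}\label{prop:BB}
Consider $xz'=Z(x,z)$ with $Z$ smooth and $Z(0,0)=0$. Let $\Lambda=Z_z(0,0)$ have $d$ eigenvalues with positive real part, and let $\Sigma$ be the additive semigroup generated by them and by $1$.
\begin{enumerate}
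\item The small solutions correspond homeomorphically to those solutions of the \emph{limit system} $\dot\zeta=Z(0,\zeta)$ which tend to $0$ as $t\to-\infty$. Here $z(x)-\zeta(\ln x)=O(x^\epsilon)$ for some $\epsilon>0$.
\item The solutions which are $O(x^\epsilon)$ for some $\epsilon>0$ form a $d$-parameter family. Each has an asymptotic expansion $\sum_{\mu\in\Sigma}x^\mu\pi_\mu(\ln x)$ with polynomials $\pi_\mu$. Every real formal solution of this form belongs to exactly one of them.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Corollary~\ref{cor:LP}(i). The count in (ii) is Lemma~\ref{lem:LP} for $\zeta=0$, as $\Pi$ is the same for all small $\omega>0$.

Let $z=O(x^\epsilon)$ with $0<\epsilon<\min\operatorname{Re}\Sigma$. Suppose that $z$ is a finite sum of the stated type up to $O(x^\omega)$, which is true for $\omega=\epsilon$. By Taylor's formula, $Z(x,z)-\Lambda z$ is such a sum up to $O(x^{\omega+\epsilon})$. By variation of constants, $z$ is then such a sum up to $O(x^{\omega+\epsilon/2})$; homogeneous terms with $\operatorname{Re}\mu\leq0$ are absent because $z\to0$. Iteration gives the expansion. Its coefficients satisfy a recursion
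\begin{equation}\label{eq:rec}
 (\mu-\Lambda)\pi_\mu+\dot\pi_\mu=\text{a polynomial in the $\pi_{\mu'}$ with }\operatorname{Re}\mu'<\operatorname{Re}\mu ,
\end{equation}
which determines $\pi_\mu$ unless $\mu$ is an eigenvalue.

Conversely, choose $\omega>0$ greater than the real parts of all eigenvalues, so that $\Pi=0$. Lemma~\ref{lem:LP}, applied to a long truncation of a formal solution, gives exactly one solution agreeing with it up to $O(x^\omega)$. By \eqref{eq:rec}, the agreement extends to all orders.
\end{proof}

\section{Elementary Impasse Points}\label{sec:elem}

In this section $q\geq1$ and $g$ are arbitrary. We begin with $\delta\neq0$, where one blow-up leads to a Briot--Bouquet system. The outcome follows the pattern found in order two in \cite{Liang,SS,Rem}, with an additional family when $M$ is a Jordan block.

\begin{theorem}\label{thm:simple}
Let $(1,s)^T$ be an eigenvector of $M$ with $\delta\neq0$, and put $\lambda=\gamma/\delta$.
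\begin{enumerate}
\item If $\lambda\leq1$, then each $\Sol_\sigma(s)$ contains exactly one tame solution, and these two join to a smooth one. Slow solutions exist, if and only if $\lambda=1$ and $\kappa\neq0$. They then form a one-parameter family on each side and satisfy $u^{(q)}-s\sim\delta/(\kappa\ln|x|)$.
\item If $\lambda>1$, then there are a polynomial $T$ of degree less than $\lambda$ and a constant $A$ such that each $\Sol_\sigma(s)$ is parametrised by the number $c\in\RR$ in
\[
 u^{(q-1)}(x)=T(x)+o(|x|^\lambda)+
 \begin{cases}c|x|^\lambda,&\lambda\notin\NN,\\ (c+A\ln|x|)x^\lambda,&\lambda\in\NN.\end{cases}
\]
The solution is smooth, if $c=0$ in the first case or $A=0$ in the second. Otherwise it lies in $\Cl^k\setminus\Cl^{k+1}$ for $k=q-2+\lceil\lambda\rceil$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalise and put $z_j=u^{(j)}/x^{q-j}$ for $j<q$ and $P=z_{q-1}$. Then
\begin{equation}\label{eq:blow}
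 xz_j'=z_{j+1}-(q-j)z_j\quad(j\leq q-2),\qquad xP'=u^{(q)}-P .
\end{equation}
Here $u^{(q)}=f/g=\gamma P/(\delta+\kappa P)+O(x)$ is a smooth function of $(x,z)$. Thus $\Sol_+(0)$ corresponds to the small solutions of \eqref{eq:blow}, and tameness to $z=O(x^\epsilon)$. The eigenvalues are $-q,\dots,-2$ and $\lambda-1$.

In the limit system, a component $z_{j+1}$ tending to zero as $t\to-\infty$ determines exactly one $z_j$ with this property, namely
\begin{equation}\label{eq:slave}
 z_j(t)=\int_{-\infty}^t\exp\bigl(-(q-j)(t-\tau)\bigr)z_{j+1}(\tau)\,d\tau .
\end{equation}
It remains to consider $\dot P=P(\gamma-\delta-\kappa P)/(\delta+\kappa P)$. Convergence to zero which is not exponential occurs exactly for $\gamma=\delta$ and $\kappa\neq0$. It then occurs for the time translates of one solution, with $P\sim\delta/(\kappa t)$.

Now apply Proposition~\ref{prop:BB}. For $\lambda\leq1$, the recursion \eqref{eq:rec} yields a unique power series. For $\lambda>1$, it yields unique terms without logarithms below the exponent $\lambda-1$. This exponent is a simple eigenvalue, and its eigenvector has a non-zero $P$-component. It contributes the free constant $c$ and, only for $\lambda\in\NN$, possibly a logarithm. All later terms are determined, and they form a power series in the two cases named in (ii). The formal computation in $x$ and $\ln|x|$ is the same on both sides. Remark~\ref{rem:diff} gives the regularity.
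\end{proof}

For $\delta=0$, the leading coefficient has a multiple zero along every solution of slope $s$. The next theorem makes no assumption on this zero, which need not even be isolated.

\begin{theorem}\label{thm:fast}
Let $(1,s)^T$ be an eigenvector of $M$ with $\delta=0$ and $\gamma\neq0$. Then there is a two-sided strong solution $\phi$ of slope $s$ such that the following holds with $G=g(j\phi)$.
\begin{enumerate}
\item If $\gamma xG(x)>0$ for all small $\sigma x>0$, then $\Sol_\sigma(s)$ is parametrised by
\[
 c=\lim_{x\to0}\frac{u^{(q-1)}-\phi^{(q-1)}}{E}\in\RR,\qquad
 E(x)=\exp\int_{\sigma x_0}^x\frac{f_p(j\phi)-g_p(j\phi)\phi^{(q)}}{G}.
\]
\item Otherwise $\Sol_\sigma(s)$ consists of $\phi$ alone.
\end{enumerate}
For every $r$, each of these solutions is of class $\Cl^r$ near $0$, and all have the same Taylor series. They are smooth on any side where the zero of $G$ is isolated.
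\end{theorem}

\begin{proof}
Normalise and multiply the equation by $\pm1$ so that $\gamma>0$. The Jacobian $J$ of $Y$ at $0$ has $\gamma$ as its only non-zero eigenvalue, and $df\circ J=\gamma\,df$. The centre space is therefore $\ker df$, which contains $\partial_x$ but not $\partial_p$. For any $r\geq3$, the centre manifold theorem \cite[Thm.~3.2.1]{GH} provides an invariant $\Cl^r$ graph $p=h(x,u_0,\dots,u_{q-2})$ with $h(0)=Ch(0)=0$. Invariance means that
\[
 f-g\,Ch=\Gamma\cdot(p-h),\qquad \Gamma\in\Cl^{r-2},\quad\Gamma(0)=\gamma .
\]
With $G_u=g(ju)$, equation \eqref{eq:ql} becomes
\begin{equation}\label{eq:eta}
 u^{(q-1)}=h(ju)+\eta,\qquad G_u\,\eta'=\Gamma(ju)\,\eta .
\end{equation}
A continuous $\eta$ with $\eta(0)=0$ determines $u$ by the first equation. Gronwall's lemma gives
\begin{equation}\label{eq:gron}
 ju(x)-j\tilde u(x)=O\bigl(\max\nolimits_{[0,x]}|\eta-\tilde\eta|\bigr),
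\end{equation}
with an extra factor $x$ in the components other than $p$. We define $\phi$ by $\eta=0$.

Let $u$ be any solution. By \eqref{eq:eta}, $\eta$ vanishes wherever $\eta'$ does. If $\eta(x_1)=0$ for some $x_1>0$, then considering an extremum shows that $\eta=0$ on $[0,x_1]$. Hence either $u=\phi$, or $\eta\eta'>0$ and $G_u>0$ for all small $x>0$. Assume the latter, and let $u\in\Sol_+(0)$. Then $G_u'=Cg+g_pu^{(q)}\to0$, so for every $K$ we have near $0$
\begin{equation}\label{eq:GK}
 \Bigl(\ln\frac{|\eta|}{G_u^K}\Bigr)'=\frac{\Gamma-KG_u'}{G_u}>0\qquad\text{and thus}\qquad\eta=O(G_u^K).
\end{equation}
By \eqref{eq:gron}, $G-G_u=O(\eta)$. Hence $G\sim G_u>0$, which proves (ii).

Assume now that $G>0$. As in \eqref{eq:GK}, $E$ is increasing and $E=O(G^K)$ for all $K$. Differentiating the invariance relation with respect to $p$ shows that $\Gamma(j\phi)/G-E'/E$ is bounded. With $\eta=E\tau$, the second equation in \eqref{eq:eta} reads $\tau'=\Theta\tau$, where $\Theta=\Gamma(ju)/G_u-E'/E$. For $u\in\Sol_+(0)$, the function $\Theta=O(1+|\eta|/G^2)$ is bounded. So $\tau$ has a limit $c$ and
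\[
 \tau(x)=c+\int_0^x\Theta\tau .
\]
Conversely, fix $c$ and consider the ball $|\tau|\leq|c|+1$ in $\Cl^0[0,x_1]$. By \eqref{eq:gron} and $E=O(G^2)$, we have there $G_u\geq G/2$, and $\Theta$ is bounded and Lipschitz in $\tau$, uniformly for small $x_1$. The integral equation thus has a unique solution for small $x_1$. It satisfies $\eta'=O(E/G)\to0$, so that $u\in\Sol_+(0)$. Finally, $u^{(q-1)}-\phi^{(q-1)}=\eta+O(xE)$. This proves (i).

If $\eta\neq0$, then $d/dx=g^{-1}Y$ along $ju$ for $x>0$. Induction gives $\eta^{(i)}=O(\eta/G_u^{2i-1})$ for $1\leq i<r$. By \eqref{eq:GK}, $\eta$ is of class $\Cl^{r-1}$ with vanishing jet at $0$. So in every case $u^{(q-1)}\in\Cl^{r-1}$, with a jet determined by $h$. Here $r$ was arbitrary. If $G$ has no further zeros near $0$, then neither has $G_u$, and $u$ is smooth for $x\neq0$ as well.
\end{proof}

The results of \cite{SS} also include solutions which are not strong. The next proposition describes these in any order. Its last case settles the question left open in \cite{SS} for $\gamma=0$.

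\begin{proposition}\label{prop:weak}
Let $\rho=(\rho_0,p_0)$ be elementary, where $p_0$ is its $p$-coordinate. If $\kappa\neq0$, then every solution is strong. If $g$ does not depend on $p$, then the following holds on each side with $\delta=Cg(\rho)$ and $\gamma=f_p(\rho)$.
\begin{enumerate}
\item If $\delta=0$ or $\gamma\delta<0$, then every solution is strong.
\item If $\gamma\delta>0$, then the description in Theorem~\ref{thm:simple}(ii) applies to the set of all solutions, also for $\lambda\leq1$.
\item If $\gamma=0$, then each side of $p_0$ on which $\delta(p-p_0)f(\rho_0,p)>0$ for all $p$ near $p_0$ contributes a one-parameter family of solutions which are not strong. There are no others.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $\rho=0$. Let first $\kappa\neq0$ and $\det M\neq0$. Along a solution, $(g,f)^T=M(x,p)^T+o(x+|p|)$. For large $K$ and small $x$, the inequality $|p|\geq Kx$ thus implies $|p'|<K$. Hence $P=p/x$ is bounded, and
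\[
 \bigl(g_x(0)+\kappa P+o(1)\bigr)\,xP'=Q(P)+o(1),
\]
where $Q$ is a quadratic polynomial whose roots are the slopes of the eigenvectors of $M$. With finitely many exceptions, each level of $P$ can eventually be crossed in only one direction. So $P$ has a limit $s$. Since $xP'\to0$ along some sequence, $Q(s)=0$. The eigenvalue $g_x(0)+\kappa s$ is non-zero, whence $p'=f/g\to s$.

Let $\kappa\neq0$ and $\det M=0$. We normalise with respect to the kernel of $M$ and use \eqref{eq:eta}. If $\eta\neq0$, then $\tau=\ln|\eta|$ is monotone and $G_u'=o(1)+(\kappa+o(1))\eta'$. Thus $R=G_u/\eta=\Gamma/\eta'$ satisfies $dR/d\tau=\kappa-R+o(1+|R|)$. As $\tau\to-\infty$, either $R\to\kappa$ or $|R|\to\infty$. In both cases $\eta'$ has a finite limit and $u$ is strong.

Now let $g$ be independent of $p$. If $\delta=0$, then $G_u'\to0$ for every solution. So \eqref{eq:GK} applies and $\eta'\to0$. If $\delta\neq0$, we put $z_j=u^{(j)}/x^{q-1-j}$. Solutions then correspond to the small solutions of a Briot--Bouquet system with the limit system
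\[
 \dot z_j=z_{j+1}-(q-1-j)z_j\quad(j\leq q-2),\qquad \dot p=f(\rho_0,p)\big/\bigl(\delta+O(|z|)\bigr).
\]
Its eigenvalues are $1-q,\dots,-1$ and $\lambda$. For $\lambda\neq0$, we argue as in Theorem~\ref{thm:simple}. For $\lambda=0$, there is exactly one solution of size $O(x^\epsilon)$, and it is smooth. All orbits converging to $0$ in backward time lie on a centre manifold, which is a curve parametrised by $p$. A half of this curve is such an orbit exactly under the stated sign condition. Proposition~\ref{prop:BB} completes the proof.
\end{proof}

\section{Multiple Zeros of the Leading Coefficient}\label{sec:mult}

Let $q\geq2$ and let $g=g(x)$ have a zero of finite order $m\geq2$. After division by a unit, the equation reads
\begin{equation}\label{eq:xm}
 x^mu^{(q)}=f(x,u,\dots,u^{(q-1)}).
\end{equation}
If $f_p(\rho)\neq0$, then Theorem~\ref{thm:fast} applies with $G=x^m$. In the next two theorems we therefore assume that $f_p(\rho)=0$, so that $M$ is nilpotent.

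\begin{definition}
The slope $s$ is \emph{admissible}, if $f(jT_s(x))-sx^m=O(x^3)$. We then put
\[
 \beta=f_{u_{q-2}}(\rho),\qquad b=C(f_p)(\rho)+sf_{pp}(\rho),\qquad e=\tfrac12f_{pp}(\rho)
\]
and define the \emph{indicial polynomial}
\[
 \chi(\lambda)=\begin{cases}\lambda(\lambda-1)-b\lambda-\beta,&m=2,\\ -b\lambda-\beta,&m\geq3.\end{cases}
\]
\end{definition}

Admissibility amounts to $Cf(\rho)=0$ and one equation of degree at most two for $s$. The slope of every strong solution $u$ is admissible. Indeed, $ju-jT_s$ is $o(x)$ in the $p$-component and $o(x^2)$ in the others, and $f_p=O(x)$ between the two jets. Hence $f(jT_s)=f(ju)+o(x^2)=sx^m+o(x^2)$.

\begin{theorem}\label{thm:ind}
Let $s$ be admissible and $\chi$ non-constant. Let $d$ be the number of roots of $\chi$ with $\operatorname{Re}\lambda>2$, counted with multiplicity. Put $n_\sigma=1$ if $m\geq3$ and $\sigma^mb>0$, and $n_\sigma=0$ otherwise.
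\begin{enumerate}
\item The tame solutions in $\Sol_\sigma(s)$ form a $(d+n_\sigma)$-parameter family. Each has an expansion
\[
 u\sim T_s+|x|^q\sum_{\mu\in\Sigma}|x|^\mu\pi_\mu(\ln|x|),
\]
where $\Sigma$ is generated by $1$ and the numbers $\lambda-2$ for these $d$ roots. Every real formal solution of this form belongs to an $n_\sigma$-parameter family. A tame solution is of class $\Cl^{q+k}$, if and only if the terms with $\operatorname{Re}\mu\leq k$ form a polynomial.
\item Slow solutions exist, if and only if $e\neq0$ and $\chi$ has a root with real part $2$. They form a family with $d+n_\sigma+1$ parameters if this root is real, and with two parameters otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalise and use the variables of \eqref{eq:blow}. By admissibility, \eqref{eq:xm} becomes
\begin{equation}\label{eq:Phi}
 x^{m-2}(xP'+P)=\Phi(x,z)=\beta w+bP+eP^2+O(x),\qquad w=z_{q-2},
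\end{equation}
with a smooth function $\Phi$.

\emph{The case $m=2$.} The set $\Sol_+(0)$ corresponds to the small solutions of a Briot--Bouquet system. Its eigenvalues are $-q,\dots,-3$ and the numbers $\lambda-2$ with $\chi(\lambda)=0$. Proposition~\ref{prop:BB}(ii) and Remark~\ref{rem:diff} give (i). By \eqref{eq:slave} and $P=\dot w+2w$, the limit system reduces to
\[
 \ddot w+\chi'(2)\dot w+\chi(2)w=e(\dot w+2w)^2 .
\]
We must find the solutions which tend to the origin as $t\to-\infty$, but not exponentially. There are none if the origin is hyperbolic or if $e=0$. Otherwise three cases arise.

If $\chi(2)=0\neq\chi'(2)$, then the flow on a centre manifold is $\dot w=4ew^2/\chi'(2)+O(w^3)$ and the origin is a saddle-node \cite[Thm.~2.19]{DLA}. The required orbits fill an open sector for $d=1$, and there is a single one for $d=0$. As time translates give different solutions, we obtain $d+1$ parameters.

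If $\chi(2)=\chi'(2)=0$, then the origin is a cusp, since the coefficient $4e$ of $w^2$ is non-zero \cite[Thm.~3.5]{DLA}. Exactly one orbit approaches it in backward time. This gives one parameter.

If $\chi'(2)=0$ and $\chi(2)=\Omega^2$ with $\Omega>0$, then in the time $\Omega t$ the equation reads $\ddot w+w=e(\dot w+2w/\Omega)^2$. For a right hand side $A_1w^2+A_2w\dot w+A_3\dot w^2$, the first Lyapunov coefficient is $A_2(A_1+A_3)/8$ \cite[(3.4.11)]{GH}. Here it equals $e^2(4+\Omega^2)/(2\Omega^3)>0$. So all nearby orbits approach the origin in backward time, and we obtain two parameters.

\emph{The case $m\geq3$.} Now $b\neq0$. Write the first equations in \eqref{eq:blow} as $xy'=L(y,P)$ with $y=(z_0,\dots,z_{q-2})$. There is a smooth $h(x,y)$ with $h(0,0)=0$ such that
\[
 R=\Phi(x,y,h)-x^{m-2}\bigl(h+xh_x+h_yL(y,h)\bigr)
\]
is flat in $x$, uniformly in $y$. Indeed, in a formal series $\sum h_i(y)x^i$ the implicit function theorem determines $h_0$. Each further $h_i$ is obtained, on a fixed neighbourhood, by division by $\Phi_P(0,y,h_0)\neq0$. Borel's lemma then provides $h$. With $\eta=P-h$, we get
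\begin{equation}\label{eq:I}
 xy'=L(y,h+\eta),\qquad x^{m-1}\eta'=\Gamma(x,y,\eta)\eta+R,\qquad\Gamma(0)=b .
\end{equation}
We compare this with the decoupled system
\begin{equation}\label{eq:II}
 xy'=L(y,h),\qquad x^{m-1}\eta'=b\eta .
\end{equation}
Along a small solution of either system, regard the second equation as a linear equation for $\eta$. By Corollary~\ref{cor:LP}(ii), $\eta$ is flat, and the contraction estimate behind this is uniform for bounded initial values. By Remark~\ref{rem:diff}, the derivatives of $\eta$ are flat, too. In particular, $u^{(q)}=P+xP'\to0$ for every small solution of \eqref{eq:I}. These solutions thus correspond to $\Sol_+(0)$, and tameness to $y=O(x^\epsilon)$.

Corollary~\ref{cor:LP}(i), with a large $\omega$, matches the small solutions of \eqref{eq:I} and \eqref{eq:II}. The second equation in \eqref{eq:II} contributes $n_+$ parameters. The first is a Briot--Bouquet system. With $\lambda=-\beta/b$, its limit system reduces by \eqref{eq:slave} to
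\[
 \dot w=h_0-2w=(\lambda-2)w-\frac{e\lambda^2}{b}w^2+O(w^3),
\]
which is linear for $e=0$. This gives the counts in (i) and (ii).

For a tame solution of \eqref{eq:I}, we treat $\eta$ as a given smooth flat function. Then $y$ solves a Briot--Bouquet system with the same formal solutions as the one in \eqref{eq:II}. So $y$ has an expansion. It agrees with that of its partner up to $O(x^\omega)$, hence completely by \eqref{eq:rec}. Finally, every formal solution of \eqref{eq:I} has $\eta=0$, as one sees from the lowest terms of the second equation. The remaining claims in (i) follow.
\end{proof}

For $q=2$, we turn to a non-zero constant $\chi$. The blow-up \eqref{eq:blow} no longer suffices, and rapidly oscillating solutions appear.

\begin{theorem}\label{thm:osc}
Let $q=2$ and $m\geq3$, and let $s$ be admissible with $b=0$ and $\beta\neq0$. There is a smooth two-sided solution $\phi$ of slope $s$, and its Taylor series is uniquely determined. Put
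\[
 \nu_\sigma=\lim_{\sigma x\downarrow0}x^{1-m}f_p(j\phi(x))\in[-\infty,\infty].
\]
If $\sigma^m\beta>0$, then $\Sol_\sigma(s)$ is a one-parameter family of smooth solutions. If $\sigma^m\beta<0$, then $\Sol_\sigma(s)$ is a two-parameter family in the following three cases and consists of $\phi$ alone otherwise.
\begin{enumerate}
\item $\nu_\sigma=\infty$. All solutions are smooth.
\item $3m/2<\nu_\sigma<\infty$. A solution $u\neq\phi$ is of class $\Cl^j$, if and only if $j<\frac12+\frac{\nu_\sigma}m$.
\item $\nu_\sigma=3m/2$ and $e\neq0$. All solutions $u\neq\phi$ are slow.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a smooth solution.} Normalise and insert $u=\sum_{i\geq3}c_ix^i$. Since $b=0$, we have $f_p=O(x^2)$ along this series. The coefficient of $x^i$ in $f-x^mu''$ is therefore $\beta c_i$ plus a polynomial in the earlier coefficients, and there is a unique formal solution. By the theorem of Kuznetsov and Malgrange \cite{Kuz,Mal}, every real formal power series solution of a system $x^mz'=\Psi(x,z)$ with smooth $\Psi$ is the Taylor series of a smooth solution (for the dimension needed here, see also \cite{Bon}). This yields $\phi$. The difference $v=u-\phi$ satisfies
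\begin{equation}\label{eq:v}
 x^mv''=-\alpha(x)v+B(x)v'+e(x)v'^2+O(v^2+|vv'|+|v'|^3)
\end{equation}
with smooth coefficients, where $\alpha(0)=-\beta$ and $e(0)=e$. The function $B=f_p(j\phi)$ vanishes to some order $n\in[2,\infty]$. For finite $n$, let $b_n$ be its leading coefficient.

\emph{Step 2: an a priori estimate.} Put $k=\min(n,m/2)>1$. For $u\in\Sol_+(0)$, let $S_i(x)=\max_{[0,x]}|v^{(i)}|$, so that $S_0,S_1,S_2\to0$. We extend $v$ by zero to $x<0$. Landau's inequality on a half-line gives $S_1^2\leq4S_0S_2$. Since $\alpha(0)\neq0$, equation \eqref{eq:v} implies
\[
 S_0=O\bigl(x^{2k}S_2+x^k\sqrt{S_0S_2}+S_0S_2+S_0^2\bigr).
\]
Hence $S_0=O(x^{2k}S_2)$ and $S_1=O(x^kS_2)$. Thus $V=v/x^{2k}$ and $P=v'/x^k$ form a small solution of
\begin{equation}\label{eq:VP}
\begin{aligned}
 x^kV'&=P-2kx^{k-1}V,\\
 x^{m-k}P'&=-\alpha V+\bigl(x^{-k}B-kx^{m-k-1}\bigr)P+e(x)P^2+O(x^k\varrho^2),
\end{aligned}
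\end{equation}
where $\varrho^2=V^2+P^2$. The right hand sides are smooth in $(\sqrt x,V,P)$.

\emph{Step 3: the hyperbolic cases.} If $2n<m$, then in the variables $V$ and $P+\beta V/b_n$ the system has the form \eqref{eq:sys}, with exponents $n$ and $m-n$ and with blocks $-\beta/b_n$ and $b_n$. If $2n\geq m$, then it has a single block of determinant $-\beta$. The trace is $b_n$ for $2n=m$ and $0$ for $2n>m$.

Corollary~\ref{cor:LP}(ii) thus applies unless $\beta<0$ and $2n>m$. The small solutions are flat together with their derivatives and give smooth elements of $\Sol_+(0)$. For $\beta>0$, there is one parameter. For $\beta<0$ and $2n\leq m$, there are two if $b_n>0$ and none if $b_n<0$. Since then $n<m-1$, these cases mean $\nu_+=\infty$ and $\nu_+=-\infty$, respectively.

\emph{Step 4: the oscillatory case.} Let $\beta<0$ and $2n>m$, so that $\alpha>0$ and $k=m/2$. We use an averaging argument with explicit correction terms. Every small solution of \eqref{eq:VP} gives an element of $\Sol_+(0)$, because $v''=O(\varrho)$. Put $\nu(x)=x^{1-m}B(x)$ and $\ell=1+|\nu|$. Then $x^{k-1}\ell=O(\sqrt x)$ and $x\nu'=O(\ell)$. If $\nu_+$ is finite, then $\nu=\nu_++O(x)$.

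From now on, $e$ stands for $e(x)$. For fixed $x$, the field $X=P\partial_V+(eP^2-\alpha V)\partial_P$ has the first integral
\[
 H=\tfrac12P^2W+\alpha\int_0^V\tau\exp(-2e\tau)\,d\tau,\qquad W=\exp(-2eV),
\]
and $H=\frac12(P^2+\alpha V^2)+O(\varrho^3)$. Along solutions near the origin,
\begin{equation}\label{eq:H}
 xH'=\bigl[(\nu-k)P^2-2k(\alpha V^2-eVP^2)\bigr]W+O(x\varrho^2).
\end{equation}
If $K(x,V,P)=O(\varrho^2)$ is smooth and $c(x)$ satisfies $c,xc'=O(\ell)$, then \eqref{eq:VP} also gives
\begin{equation}\label{eq:corr}
 x\bigl(x^{k-1}cK\bigr)'=c\,XK+O(\sqrt x\,\ell\varrho^2).
\end{equation}
By \eqref{eq:H}, $xH'=(\nu-3k)H+\frac12(\nu+k)X(VP)+O(\ell\varrho^3+x\varrho^2)$. Hence the function $H_1=H-\frac12x^{k-1}(\nu+k)VP$ satisfies $H_1\asymp\varrho^2$ and
\begin{equation}\label{eq:H1}
 xH_1'=\bigl[\nu-3k+O\bigl(\ell(\varrho+\sqrt x)\bigr)\bigr]H_1 .
\end{equation}
Let $\nu_+\neq3k$, so that $|\nu-3k|\asymp\ell$. If $\nu_+<3k$, then $H_1$ grows as $x$ decreases, and zero is the only small solution. If $\nu_+>3k$, then every solution which is sufficiently near the origin at a sufficiently small $x$ stays there and satisfies $\varrho=O(x^\epsilon)$. This gives two parameters. For $\nu_+=\infty$, these solutions are flat. For finite $\nu_+$, the error in \eqref{eq:H1} is integrable with respect to $dx/x$, so every non-zero one has $\varrho\asymp x^{(\nu_+-3k)/2}$.

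Repeated differentiation with \eqref{eq:VP} gives $v^{(j)}=x^{(2-j)k}\bigl(L_j+o(\varrho)\bigr)$. Here $L_j$ is a non-zero multiple of $V$ for even $j$ and of $P$ for odd $j$. The point $(V,P)$ winds infinitely often around the origin, since its angular velocity is comparable to $-x^{-k}$. So $v^{(j)}$ has a limit, if and only if $(2-j)k+(\nu_+-3k)/2>0$. This is the inequality in (ii).

\emph{Step 5: the threshold $\nu_+=3k$.} Direct computation yields
\[
 X(VPW)=(P^2-\alpha V^2-eVP^2)W,\qquad X(P^3W)=(eP^4-3\alpha VP^2)W .
\]
For a constant $\theta\geq0$, put
\[
 H_2=H-2kx^{k-1}\Bigl(VPW-\frac{2e}{3\alpha}P^3W+\theta V^3P\Bigr)\asymp\varrho^2 .
\]
From \eqref{eq:H} and \eqref{eq:corr}, we obtain
\[
 xH_2'=2k\Bigl(\frac{2e^2}{3\alpha}P^4W-\theta\bigl(3V^2P^2-\alpha V^4+eV^3P^2\bigr)\Bigr)+O(\sqrt x\,H_2).
\]
If $e(0)=0$, we take $\theta=0$. Then $xH_2'=O(\sqrt x\,H_2)$, and no non-zero solution is small.

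If $e(0)\neq0$, then the quartic part of the bracket is positive definite for small $\theta>0$. Near the origin, we thus have $xH_2'=c(x)H_2^2+O(\sqrt x\,H_2)$ with $c$ between two positive constants. Solutions starting near the origin therefore remain near it as $x$ decreases. The resulting linear equation for $1/H_2$ shows that $\varrho^2\asymp1/|\ln x|$ for the non-zero ones. They are slow, because tameness would imply $\varrho=O(S_2)=O(x^\epsilon)$ by Step~2.
\end{proof}

An \emph{algebraic singularity} of \eqref{eq:xm} is a point of the equation where the differential of $x^mu_q-f$ vanishes. For $m\geq2$, there is none over $\rho$ exactly when $df(\rho)\neq0$.

\begin{corollary}\label{cor:all}
Consider $x^mu''=f(x,u,u')$ with $m\geq2$ and $f(\rho)=0$. If $m\geq3$, assume that $df(\rho)\neq0$. A strong solution exists, if and only if $f_p(\rho)\neq0$ or there is an admissible slope. Theorems~\ref{thm:fast}, \ref{thm:ind} and~\ref{thm:osc} list all strong solutions, and each of them extends to a two-sided one. For fixed $m$ and polynomials $f$ of bounded degree, existence and uniqueness are semialgebraic conditions on the coefficients.
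\end{corollary}

\begin{proof}
If $f_p(\rho)=0$ and $s$ is admissible, then $Cf(\rho)=0$. So $df(\rho)\neq0$ forces $\beta\neq0$, and $\chi$ is not the zero polynomial. Thus one of the three theorems always applies, and each gives a solution on both sides. Their uniqueness criteria are semialgebraic in $s$ and the coefficients. For $\nu_\sigma$, note that it is determined by the first $m$ Taylor coefficients of $f_p(j\phi)$, which are rational in these data. The Tarski--Seidenberg theorem eliminates $s$.
\end{proof}

\begin{example}
Consider the Ginzburg--Landau equation $x^2u''+a_1xu'+a_2u=\psi(u)$ with $\psi(0)=0$, and the data $u(0)=0$, $u'(0)=c_1$. Here $e=0$ and $\chi(\lambda)=\lambda(\lambda-1)+a_1\lambda+a_2-\psi'(0)$. A strong solution of slope $s$ exists exactly when $\chi(1)c_1=0$ and $\chi(2)s=\psi''(0)c_1^2$. It is unique, if and only if no root of $\chi$ has real part greater than $2$.

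The equation $x^4u''=6x^3u'-u+eu'^2$ lies at the threshold of Theorem~\ref{thm:osc}. Its linearisation along $u=0$ does not depend on $e$. Nevertheless, $u=0$ is the only $\Cl^2$ solution with vanishing $2$-jet for $e=0$, whereas for $e\neq0$ there is a two-parameter family on each side.
\end{example}

\section{Algebraic Singularities}\label{sec:alg}

We now show that the last assertion of Corollary~\ref{cor:all} fails without the assumption $df(\rho)\neq0$. The result is in the spirit of Arnold's algebraic unsolvability of the stability problem \cite{Arn}. The proof uses the standard Poincar\'e--Pontryagin and Picard--Fuchs techniques for perturbed Hamiltonian systems (see \cite[\S26]{IY}). For $a_1,a_2,\varepsilon>0$ and with $D=xu'-3u$, consider
\begin{equation}\label{eq:wild}
 x^8u''=x^6(5xu'-9u)-\varepsilon^{-4}(x^6u+u^3)-\varepsilon^{-1}\bigl(x^6-a_1u^2+a_2\varepsilon^4D^2\bigr)D .
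\end{equation}
The substitution $u=x^3w(t)$ with $t=-\varepsilon^{-2}\ln|x|$ turns this into
\begin{equation}\label{eq:duff}
 \dot w=y,\qquad\dot y=-w-w^3+\varepsilon Qy,\qquad Q=1-a_1w^2+a_2y^2 .
\end{equation}
Put $H=y^2/2+w^2/2+w^4/4$. For $h>0$, let $A(h)$ be the area of $\{H\leq h\}$, and let $\xi(h)$ and $\zeta(h)$ be the means of $w^2$ and $y^2$ over this set. These functions are analytic. We have $\xi,\zeta\to0$ as $h\to0$, whereas $\xi\asymp\sqrt h$ and $\zeta\asymp h$ as $h\to\infty$.

\begin{lemma}\label{lem:trans}
We have $4h=\xi+7\zeta$, and $\xi$ is not an algebraic function.
\end{lemma}

\begin{proof}
Integration by parts shows that $h-H$, $wH_w=w^2+w^4$ and $yH_y=y^2$ have the same mean. This gives the first claim.

Put $J=A\xi$ and $I_i=\oint w^i\,dt$, taken over one period of the Hamiltonian flow on $H=h$. Then $A'=I_0$ and $J'=I_2$. We evaluate $A=\oint y^2dt$ and $J=\oint w^2y^2dt$ once using $H=h$ and once by parts:
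\[
 A=2hI_0-I_2-\tfrac12I_4=I_2+I_4,\qquad J=2hI_2-I_4-\tfrac12I_6=\tfrac13(I_4+I_6).
\]
Hence $4hA'=3A+J'$ and $(4h+1)J'=A+5J$, so that
\begin{equation}\label{eq:ric}
 4h(4h+1)\xi'=4h+(8h-4)\xi-5\xi^2 .
\end{equation}
Consider Puiseux series at $h=0$ solving \eqref{eq:ric}. A pole is impossible, as $\xi^2$ would dominate. So the constant term is $0$ or $-4/5$. For $\xi=-4/5+R$, we get
\[
 4h(4h+1)R'-4R=-\tfrac{12}5h+8hR-5R^2 .
\]
The leading exponent of $R$ cannot lie in $(0,1)$, and then the coefficient of $h$ gives a contradiction. If two solutions with constant term $0$ differed with leading term $ch^r$, $r>0$, then $4rc=-4c$, which is impossible. So there is at most one Puiseux solution.

If $\xi$ were algebraic, all its conjugates would solve \eqref{eq:ric}. It would therefore be rational, contrary to $\xi\asymp\sqrt h$ at infinity.
\end{proof}

\begin{theorem}\label{thm:unsolv}
Let $U$ be the set of all $(a_1,a_2,\varepsilon)\in(0,\infty)^3$ for which $u=0$ is the only strong solution of \eqref{eq:wild} with $u(0)=u'(0)=0$. Then $U$ is not semialgebraic.
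\end{theorem}

\begin{proof}
A solution of \eqref{eq:duff} which is bounded as $t\to\infty$ gives a strong solution of \eqref{eq:wild}, since $u''=O(x)$. Conversely, a strong solution gives $w,y=O(1/|x|)$ and hence
\begin{equation}\label{eq:growth}
 H=O\bigl(\exp(4\varepsilon^2t)\bigr)\qquad(t\to\infty).
\end{equation}
Fix $a_1$, $a_2$ and $h_1$. For small $\varepsilon$, the first return to the half-axis $y=0$, $w>0$ changes the energy $h\in(0,h_1]$ by $\varepsilon I(h)+O(\varepsilon^2h)$, where
\[
 I(h)=\oint Qy^2dt=A(h)\bigl(1-a_1\xi(h)+3a_2\zeta(h)\bigr).
\]
Define
\[
 a^*(a_2)=\min_{h>0}\frac{1+3a_2\zeta(h)}{\xi(h)}.
\]
The minimum exists, since the quotient tends to infinity at both ends. If $a_1>a^*(a_2)$, then $I(h)<0$ for some $h$. For small $\varepsilon$, the orbit starting at this level returns further inside and is trapped. Hence $(a_1,a_2,\varepsilon)\notin U$ for all small $\varepsilon$.

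Let $a_1<a^*(a_2)$. Then $I(h)/h$ has a positive lower bound on $(0,h_1]$. So for small $\varepsilon$ every non-zero orbit reaches $H>h_1$. Fix $\mu>a_1^2/(4a_2)$ and put $\tilde H=H-\varepsilon\mu wy$. For small $\varepsilon$, we have $H/2\leq\tilde H\leq2H$ and
\[
 \varepsilon^{-1}\,d\tilde H/dt=Qy^2+\mu(w^4+w^2-y^2)-\varepsilon\mu Qwy .
\]
For $\varepsilon=0$, the quartic part $a_2y^4-a_1w^2y^2+\mu w^4$ of the right hand side is positive definite. Thus there are $c,h_0>0$, independent of small $\varepsilon$, such that $d\tilde H/dt\geq c\varepsilon\tilde H$ whenever $\tilde H\geq h_0$. Take $h_1=2h_0$. Every non-zero orbit then either escapes in finite time or grows at least like $\exp(c\varepsilon t)$. For $4\varepsilon<c$, this is incompatible with \eqref{eq:growth}. Hence $(a_1,a_2,\varepsilon)\in U$ for all small $\varepsilon$.

Suppose that $U$ is semialgebraic. By the Tarski--Seidenberg theorem, so is $a^*$, which is then differentiable outside a finite set. Let $a_2$ be a point of differentiability and $h$ a minimiser for it. The line $a\mapsto(1+3a\zeta(h))/\xi(h)$ is the tangent of $a^*$ at $a_2$. So $\xi(h)$ and $\zeta(h)$, and by Lemma~\ref{lem:trans} also $h$, are semialgebraic functions of $a_2$. As $a_2\to0$, we have $1/\xi(h)\leq a^*(a_2)\to0$. The values of $h$ thus fill an interval, on which $\xi$ is semialgebraic. By analyticity, $\xi$ is algebraic. This contradicts Lemma~\ref{lem:trans}.
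\end{proof}

\section{Conclusions}

For $g(x)u''=f(x,u,u')$, the strong solutions at a zero of finite order are now known whenever the equation has no algebraic singularity there. By Theorem~\ref{thm:unsolv}, no semialgebraic uniqueness criterion covers all the remaining points. At elementary impasse points, neither the order nor the form of $g$ has to be restricted. At double zeros of $g(x)$, neither the order nor $f$ has to be restricted.

Several cases are not treated here. Among nilpotent points, these are the ones where $g$ is flat or depends on the unknown, and those with $q\geq3$ and constant $\chi$. Solutions which are not strong have been classified only in the situations of Proposition~\ref{prop:weak}. Finally, Theorem~\ref{thm:unsolv} concerns uniqueness. We do not know whether mere existence for \eqref{eq:ss} remains a semialgebraic condition at algebraic singularities.

\end{document}
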